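# Sharp threshold and growth rate of the instability of the finite-difference split-step method on the background of a standing soliton

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the split-step method with a Crank–Nicolson finite-difference dispersive step, linearized about a standing soliton of the nonlinear Schrödinger equation (NLS). Lakoba showed, by simulations and a formal modified equation, that this method becomes unstable when the ratio $C=(\Delta t/\Delta x)^2$ slightly exceeds 1 (in soliton units). He left the sharp threshold and the analytical description of the unstable modes open. We solve both problems rigorously, and for the fully discrete scheme itself. On the infinite grid the threshold is
$$C_{\rm cr}=1+\Big(\frac{\pi^2}{4\ln^23}-\frac1{12}\Big)\Delta x^2+o(\Delta x^2).$$
For fixed $C>1$ the growth rate is $(1-1/C)/\sqrt3$ minus an explicit term of order $\Delta x$, and the most unstable mode has a Gaussian envelope on each side of the soliton. We also find the limiting growth rate for standing waves of the generalized NLS in any dimension.

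## 1. Introduction

The split-step method (SSM) is a standard integrator for the NLS $iu_t-\beta u_{xx}+\gamma|u|^2u=0$. For $\beta<0<\gamma$, a standing soliton of frequency $A^2$ can be rescaled to the solution $e^{it}\operatorname{sech}x$ of
$$iu_t+u_{xx}+2|u|^2u=0. \tag{1.1}$$
The time step and mesh size then become $\tau=A^2\Delta t$ and $h=A\Delta x/\sqrt{|\beta|}$. We write
$$C=\tau^2/h^2,\qquad (Kf)_j=(2f_j-f_{j+1}-f_{j-1})/h^2,\qquad k=\tau K/2 .$$
The finite-difference SSM (fd-SSM) is
$$(1+ik)\,u_{n+1}=(1-ik)\big(e^{2i\tau|u_n|^2}u_n\big). \tag{1.2}$$

Weideman and Herbst [1] found that (1.2) has no numerical instability (NI) on a constant background. Lakoba [2,3] discovered that on a soliton it does. He derived a formal differential equation for the high-wavenumber error and showed that this equation is stable for $C<1$. For $C>1$ he computed its unstable modes and their growth rates numerically. A WKB solution was obstructed by turning points of a nonstandard type. He also proposed a hypothesis for the sharp threshold [2, App. C], and listed the analysis of the limit $h\to0$ as an open problem [2, Sec. 8.2.1].

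The rigorous results known to us concern much smaller time steps. Bambusi, Faou and Grébert [4] proved long-time orbital stability of the soliton for even data, for the splitting whose finite-difference linear step is solved exactly. They require $\tau=O(h^2)$, as does the backward error analysis of the midpoint rule in [5]. Those results are nonlinear. Ours concern the spectrum of the linearized scheme, but cover the whole range $\tau=O(h)$, on both sides of the threshold.

The results are stated in Sec. 2. In Sec. 3 we reduce the linearized scheme, without approximation, to a discrete analogue of Lakoba's equation. The growth rate is found in Sec. 4 and the threshold in Sec. 5. Section 6 treats the generalized NLS, and Sec. 7 gives conclusions. Appendix A constructs the discrete soliton, and Appendix B locates the unstable spectrum.

## 2. Results for fd-SSM with standing soliton background

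The grid $x_j=jh$ is either infinite ($L=\infty$) or periodic. A periodic grid has an even number of points, covers $|x|\le L/2$, and satisfies $L\ge4\ln(1/h)$. We use the norm $\|f\|^2=h\sum|f_j|^2$, an inner product linear in its first argument, and the forward difference quotient $\nabla$.

Fix any $C_0>1$. Throughout, $0<C\le C_0$ and $h$ is sufficiently small. Constants $M$, and those implied by $O(\cdot)$, do not depend on $h,\tau,L$.

By Appendix A, the scheme has an exact soliton
$$u_n=e^{in\tau-i\alpha}\phi,\qquad V=2\phi^2,\qquad \alpha=\tfrac\tau2(V-1), \tag{2.1}$$
where $\phi$ is even and positive, and
$$\max_j|\phi_j-\operatorname{sech}x_j|\le Mh^2. \tag{2.2}$$
Linearize (1.2) about (2.1) in the rotating frame. We call the points $z$ of the spectrum with $|z|>1$ *unstable multipliers*. Define
$$\delta=\frac2\tau\tan\frac\tau2-\frac1C,\qquad \varepsilon^2=\frac{h^2}{4C},\qquad d=\frac{\delta}{\varepsilon^2},\qquad d_*=\Big(\frac{\pi}{\ln3}\Big)^2 . \tag{2.3}$$
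We will prove the following statements.

**(i) Types of multipliers.** An unstable multiplier either has the form $z=-e^{\lambda\tau}$ with $|\lambda|\le M$, or it has only odd eigenvectors and satisfies $|z-1|\le M_m\tau h^m$ for every $m$.

The first type is the NI of [2]. We denote by $\Gamma$ the largest $\operatorname{Re}\lambda$ of this type, with $\Gamma=0$ if there is none. The second type, if present, comes from the loss of translation invariance on a grid. Its growth rate is smaller than any power of $h$.

**(ii) A stability condition without remainder.** If $\delta\le0$, that is, if $2\tau\tan(\tau/2)\le h^2$, there is no NI. If $\delta>0$, then $\Gamma\le(1+M\tau^2)\,\delta/\sqrt3$.

**(iii) Sharp threshold.** Fix $d_1<d_*<d_2$, and let $M$ and the required smallness of $h$ depend on them.

- If $d\le d_1$, there is no NI on the infinite grid, and $\Gamma=o(h^2)$ on periodic grids.
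- If $d\ge d_2$, then on both kinds of grid there is a real multiplier $-e^{\lambda\tau}$ with $\lambda\ge\delta/M$.

Since $d=4(C-1)/h^2+C^2/3+O(h^2)$, the threshold is
$$C_{\rm cr}=1+\Big(\frac{\pi^2}{4\ln^23}-\frac1{12}\Big)h^2+o(h^2)\approx1+1.961\,h^2 . \tag{2.4}$$

**(iv) Growth rate.** Let $h\to0$ and $d\to\infty$, and put $\vartheta=\sqrt{1-\delta/3}$. Then
$$\Gamma=\frac{\delta}{\sqrt3}\Big(1-\vartheta\sqrt{8/d}+o(d^{-1/2})\Big), \tag{2.5}$$
and some real $\lambda$ has the same expansion. For fixed $C>1$ this reads
$$\Gamma=\frac{C-1}{\sqrt3\,C}-\frac h3\sqrt{\frac{2(C-1)(2C+1)}{C^3}}+o(h). \tag{2.6}$$

**(v) Most unstable mode.** In the same limit, define $x_*>0$ by $\operatorname{sech}^2x_*=\delta/3$. In the variables $(p,r)$ of Sec. 3, every normalized eigenvector with $\operatorname{Re}\lambda=\Gamma$ is within $o(1)$ in norm of a function
$$(-1)^j\,(1,\sqrt3)\sum_\pm A_\pm\exp\!\big[-\sqrt{2d}\,\vartheta\,(x_j\mp x_*)^2\big],\qquad A_\pm\in\mathbb C. \tag{2.7}$$

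The constant $d_*$ is the one implied by Lakoba's hypothesis, that two Bohr–Sommerfeld numbers differ by one at the threshold. The term $-1/12$ in (2.4) is absent from his modified equation, which corresponds to $\delta=1-1/C$.

With that value of $\delta$ we can compare with the numbers reported in [2, App. C] for $h=40/512$. The condition $d=d_*$ gives $C-1=0.0125$, while the reported onset of a permanent real mode is at $0.0121$–$0.0129$. At $C=1.017$, the two terms of (2.6) give $C\Gamma=1.5\cdot10^{-3}$, while the two reported leading values are $1.4\cdot10^{-3}$ and $1.5\cdot10^{-3}$.

## 3. Derivation of exact equation for numerical error

Put $b=\tau V$ and define real grid functions by
$$c+is=e^{i\alpha},\qquad c_1+is_1=e^{i\alpha}(1+ib).$$
Then $cc_1+ss_1=1$ and $cs_1-sc_1=b$. Write the perturbed solution as
$$u_n=e^{in\tau-i\alpha}\big(\phi+p_n+i(r_n-bp_n)\big)$$
with small real $p_n,r_n$. To first order, the nonlinear step turns it into $e^{i(n+1)\tau+i\alpha}(\phi+p_n+i(r_n+bp_n))$. The real and imaginary parts of (1.2) then give
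$$(c_1+ks_1)(p_{n+1}-p_n)=(kc-s)(r_{n+1}+r_n),$$
$$(c+ks)(r_{n+1}-r_n)=-(kc_1-s_1)(p_{n+1}+p_n).$$
Since $b$ vanishes at infinity, this map is a compact perturbation of a unitary one. Hence unstable multipliers are isolated eigenvalues. An eigenvector $(p,r)$, now complex, satisfies
$$(c_1+ks_1)p=\eta(kc-s)r,\qquad (c+ks)r=-\eta(kc_1-s_1)p,\qquad \eta=\frac{z+1}{z-1}. \tag{3.1}$$
Here $|z|>1$ means $\operatorname{Re}\eta>0$. Appendix B deduces (i) from (3.1). From now on $z=-e^{\lambda\tau}$ with $\lambda$ bounded, so that $\eta=\tanh(\lambda\tau/2)$.

Equations (3.1) say that $Y+kX=0$, where
$$X=(s_1p-\eta cr,\ sr+\eta c_1p),\qquad Y=(c_1p+\eta sr,\ cr-\eta s_1p). \tag{3.2}$$
The pointwise map $(p,r)\mapsto Y$ is $I+O(\tau^2)$. Inverting it gives $X=TY$, with
$$T=\frac1{cc_1+\eta^2ss_1}\begin{pmatrix}(1-\eta^2)cs_1&-\eta\\ \eta&(1-\eta^2)sc_1\end{pmatrix}. \tag{3.3}$$

The matrix $2T/\tau$ is analytic in $(V,\lambda,\tau)$ and even in $\tau$. At $V=\lambda=0$ it equals $-(2/\tau)\tan(\tau/2)$. Therefore
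$$\mathcal A:=\frac2\tau T+\frac1C=-\delta+VN+\lambda J+R,\qquad N=\begin{pmatrix}3&0\\0&1\end{pmatrix},\quad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}, \tag{3.4}$$
where $R$ vanishes at $V=\lambda=0$ and has derivatives $O(\tau^2)$ in $V$ and $\lambda$. Moreover, $R$ is Hermitian for imaginary $\lambda$. Thus
$$|R|\le M\tau^2(V+|\lambda|),\qquad |R-R^*|\le M\tau^2\operatorname{Re}\lambda. \tag{3.5}$$

Now replace $Y_j$ by $(-1)^jY_j$. This changes $K$ into $4S/h^2$, where
$$(Sf)_j=\tfrac14(f_{j+1}+2f_j+f_{j-1}),\qquad S+C\varepsilon^2K=1,\qquad 0\le S\le1 .$$
The equation $Y+kTY=0$ becomes $Y=S(1-C\mathcal A)Y$. With $Z=(1-C\mathcal A)Y$, it is equivalent to
$$\varepsilon^2KZ+\mathcal A\,SZ=0,\qquad Y=SZ. \tag{3.6}$$
This equation is exact. The eigenvalue problem of [2] results from it if one replaces $K$ by $-\partial_x^2$ and $S$ by 1, and drops the $O(h^2)$ terms in $\mathcal A$.

## 4. Analysis of numerical instability of standing soliton

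### 4.1 Bounds on unstable modes

Let $Z$ solve (3.6) with $\operatorname{Re}\lambda>0$ and $\|Y\|=1$. Set
$$\mathcal E=\varepsilon^2\langle KZ,SZ\rangle\ge\varepsilon^2\|\nabla Y\|^2,\qquad \nu=\langle VNY,Y\rangle>0.$$
Take the inner product of (3.6) with $Y$. The imaginary part, with the second bound in (3.5), gives $\langle JY,Y\rangle=O(\tau^2)$. The real part then gives
$$\mathcal E+\nu-\delta=O\big(\tau^2(\nu+|\lambda|)\big). \tag{4.1}$$
The inner product with $JY$ gives
$$\lambda+\langle VNY,JY\rangle+i\mathcal E'=O\big(\tau^2(\nu+|\lambda|+|\delta|)\big), \tag{4.2}$$
where $\mathcal E'$ is real and $|\mathcal E'|\le\mathcal E$.

Since $NY\cdot\overline{JY}=Y_2\bar Y_1-3Y_1\bar Y_2$, we have $|\langle VNY,JY\rangle|\le2\nu/\sqrt3$. It follows that both right-hand sides are $O(\tau^2(\mathcal E+\nu))$. Hence
$$\delta>0,\qquad \mathcal E+\nu\le2\delta,\qquad |\lambda|\le2\delta. \tag{4.3}$$
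Combining (4.1) with the real part of (4.2), we obtain
$$\delta-\sqrt3\operatorname{Re}\lambda=\mathcal E+\big\|V^{1/2}(\sqrt3\,Y_1-Y_2)\big\|^2+O(\tau^2\delta). \tag{4.4}$$
This proves (ii).

### 4.2 Sufficient condition for instability

For real $0<\lambda\le3$, formula (3.3) shows that $\mathcal A$ is real and
$$\mathcal A=\begin{pmatrix}a+v&-\mu\\ \mu&a-v\end{pmatrix},$$
$$v=V(1+O(\tau^2)),\qquad \mu=\lambda(1+O(\tau^2)),\qquad a=2V-\delta+O(\tau^2(V+\lambda)).$$
Put $H=\varepsilon^2K+aS$, $f=Z_1+Z_2$ and $g=Z_1-Z_2$. Then (3.6) reads
$$Hf+(v+\mu)Sg=0,\qquad Hg+(v-\mu)Sf=0. \tag{4.5}$$
We eliminate $g$, as is done for Dirac operators in [6]. This leads to the bounded quadratic form
$$\mathcal Q_\lambda[f]=\|(v+\mu)^{-1/2}Hf\|^2+\langle(\mu-v)Sf,Sf\rangle. \tag{4.6}$$

*If $\mathcal Q_{\lambda_0}[f]<0$ for some $f$ and some $\lambda_0\in(0,3)$, then (3.6) has a nonzero solution with real $\lambda>\lambda_0$.*

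To prove this, note that $f=CHf+(1-Ca)Sf$. So $\mathcal Q_\lambda$ is a uniformly positive form minus the compact form $\langle vSf,Sf\rangle$. At $\lambda=3$ we have $\mu-v\ge1/2$, and $\mathcal Q_3$ is uniformly positive. By continuity, for some $\lambda\in(\lambda_0,3)$ the bottom of the spectrum of $\mathcal Q_\lambda$ is zero, and it is an eigenvalue.

Let $f$ be the null vector, and set
$$g_0=-(v+\mu)^{-1}Hf,\qquad g_1=ag_0+(v-\mu)Sf,\qquad g=g_0-Cg_1 .$$
The equation for the null vector is $\varepsilon^2Kg_0+Sg_1=0$. Together with $S+C\varepsilon^2K=1$, it gives $Sg=g_0$ and $\varepsilon^2Kg=-g_1$. These two relations are (4.5).

### 4.3 Growth rate and shape of most unstable mode

Let $h\to0$ and $\hbar:=d^{-1/2}\to0$. Passing to subsequences, we may assume that $\vartheta$ converges. Note that $\delta\le1+o(1)$ and $h,\tau=O(\hbar)$. Put
$$W=V/\delta,\qquad \ell=\lambda/\delta,\qquad y=(|x|-x_*)/\sqrt\hbar .$$
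The mesh size in $y$ tends to zero. From (2.2) we have $|\nabla W|\le M(1+W)$ and
$$W=\tfrac23-\tfrac43\vartheta\sqrt\hbar\,y+O(\hbar)\quad\text{for bounded }y,\qquad \frac{|W-2/3|}{1+W}\ge\frac{\min(1,\sqrt\hbar|y|)}{M}-M\hbar . \tag{4.7}$$

*Lower bound on $\Gamma$.* In (4.6) take $\ell=(1-\Omega\hbar)/\sqrt3$ and $f=\hbar^{-1/4}P(y)$ on the side $x>0$, with real $P\in C_c^\infty$. Use (4.7) and the identity $(2W-1)^2-W^2=3(W-\frac23)^2-\frac13$. The result is
$$\frac{\mathcal Q_\lambda[f]}{\delta\hbar}\to\frac{2}{2+\sqrt3}\int\big(P'^2+8\vartheta^2y^2P^2-\Omega P^2\big)\,dy .$$
The oscillator $-\partial_y^2+8\vartheta^2y^2$ has lowest eigenvalue $\sqrt8\,\vartheta$, with eigenfunction $e^{-\sqrt2\vartheta y^2}$. So the limit can be made negative for any $\Omega>\sqrt8\,\vartheta$. By Sec. 4.2 there is a real eigenvalue with
$$1-\sqrt3\,\ell\le(\sqrt8\,\vartheta+o(1))\,\hbar. \tag{4.8}$$

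*Upper bound on $\Gamma$.* Take an eigenvector with $\operatorname{Re}\lambda=\Gamma$ and $\|Y\|=1$. Introduce the orthogonal components
$$Y_\parallel=(Y_1+\sqrt3Y_2)/2,\qquad Y_\perp=(\sqrt3Y_1-Y_2)/2.$$
By (4.4) and (4.8), $\mathcal E/\delta=O(\hbar)$ and
$$\hbar^2\|\nabla Y\|^2+4\|W^{1/2}Y_\perp\|^2\le1-\sqrt3\operatorname{Re}\ell+O(\hbar^2)=O(\hbar). \tag{4.9}$$
We have $|\operatorname{Im}(NY\cdot\overline{JY})|\le4|Y_\parallel||Y_\perp|$. So (4.2), (4.3) and (4.9) give $\operatorname{Im}\ell=O(\sqrt\hbar)$. The relation $Z=(1-C\mathcal A)Y$ gives $\|Z\|\le M$ and $\|\nabla Z\|\le M\hbar^{-1/2}$.

Equation (3.6) now reads
$$\hbar^2KZ+BY=O\big(\tau^2(1+W)|Y|\big),\qquad B=WN-1+\ell J, \tag{4.10}$$
and $\operatorname{Re}\det B=3(W-\frac23)^2+O(\hbar)$. Multiply (4.10) by $(1+W)^{-2}\operatorname{adj}B$, which is bounded and has bounded difference quotients. Then take the inner product with $Y$. After summation by parts, the term with $K$ is $O(\hbar)$. Hence
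$$\Big\|\frac{W-2/3}{1+W}\,Y\Big\|^2=O(\hbar). \tag{4.11}$$

Interpolate $\hbar^{1/4}Y$ linearly in $y$ on each side of the soliton. These functions are bounded in $H^1$ by (4.9). By (4.7) and (4.11), none of their $L^2$ mass escapes to infinity. Along a subsequence, $\hbar^{1/4}Y_\parallel$ therefore converges in $L^2$ to functions $P_\pm$ with $\sum_\pm\int|P_\pm|^2=1$.

Also, $\hbar^{-1/4}Y_\perp$ converges weakly in $L^2_{\rm loc}$. To find its limit, use the parallel component of (4.10):
$$\hbar^2KZ_\parallel+\big(\tfrac32W-1\big)Y_\parallel+\big(\tfrac{\sqrt3}2W+\ell\big)Y_\perp=O\big(\tau^2(1+W)|Y|\big).$$
After multiplication by $\hbar^{-1/4}$, the first term tends to zero as a distribution in $y$. So the weak limit is $\sqrt3\,\vartheta yP_\pm$. Lower semicontinuity in (4.9) now yields
$$\liminf\frac{1-\sqrt3\operatorname{Re}\ell}{\hbar}\ \ge\ \sum_\pm\int\big(|P_\pm'|^2+8\vartheta^2y^2|P_\pm|^2\big)dy\ \ge\ \sqrt8\,\vartheta .$$
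With (4.8), this proves (iv). Equality must hold throughout, so $P_\pm$ are multiples of $e^{-\sqrt2\vartheta y^2}$. This proves (v).

## 5. Threshold of numerical instability

When $d>0$ is bounded, the relevant part of the soliton is its far tail. We now use the variables
$$y=x-\tfrac12\ln(8/\varepsilon^2),\qquad \Lambda=\lambda/\varepsilon^2 .$$
By (2.2), $V/\varepsilon^2\to U(y):=e^{-2y}$ locally uniformly. Let $H_0=-\partial_y^2+2U$. For $\varphi_{1,2}=Z_1\pm iZ_2$, the limit of (3.6) is
$$(H_0-E_1)\varphi_1=-U\varphi_2,\qquad (H_0-E_2)\varphi_2=-U\varphi_1,\qquad E_{1,2}=d\mp i\Lambda. \tag{5.1}$$
The analysis rests on the fact that multiplying $U$ by a positive constant is the same as translating it.

### 5.1 Resolvent estimate for exponential potential

Write $\|f\|_U^2=\int U|f|^2dy$. For real $E$ let
$$t_0(E)=2\tanh\frac{\pi}{2\sqrt E}\quad(E>0),\qquad t_0(E)=2\quad(E\le0).$$
Note that $t_0(d_*)=1$. We will show that for nonreal $E$, and $\psi$ in the form domain of $H_0$,
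$$(H_0-E)\psi=Uf\quad\Longrightarrow\quad t_0(\operatorname{Re}E)\,\|\psi\|_U\le\|f\|_U . \tag{5.2}$$

This is a bound on the Birman–Schwinger operator $\mathcal B(E)=U^{1/2}(H_0-E)^{-1}U^{1/2}$. Since $H_0\ge2U$, we have $\|\mathcal B(-1)\|\le1/2$. The identity
$$\|H_0\psi\|^2=\|\psi''\|^2+4\|U\psi\|^2+4\|\psi'\|_U^2-8\|\psi\|_U^2$$
shows that the graph norm of $H_0$ controls $\psi''$ and $U\psi$. Hence $U^{1/2}(H_0+1)^{-1}$ is compact, and so is $\mathcal B(E)-\mathcal B(-1)$.

Suppose (5.2) fails for $E=E_R-iE_I$ with $E_I\ne0$. Then $\|\mathcal B(E)\|=1/t$ with $0<t<t_0(E_R)\le2$. This norm exceeds the essential norm, so it is a singular value. The singular vectors give a nonzero solution, in the form domain, of
$$(H_0-E)\psi_1=-tU\psi_2,\qquad (H_0-\bar E)\psi_2=-tU\psi_1 .$$
With $\psi_{1,2}=p\pm ir$, this becomes
$$-p''+(2+t)Up-E_Rp=E_Ir,\qquad -r''+(2-t)Ur-E_Rr=-E_Ip. \tag{5.3}$$
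The coefficients are real, so we may take $p,r$ real. Normalize them so that $\varrho(\xi)=|\hat p(\xi)|^2+|\hat r(\xi)|^2$ has integral 1.

First, multiply the two equations by $p$ and $r$, add, and integrate. This gives
$$\int\xi^2\varrho\,d\xi<E_R, \tag{5.4}$$
so in particular $E_R>0$.

Second, define $\sigma>0$ by $t=2\tanh\sigma$, so that $(2+t)U(y+\sigma)=(2-t)U(y)$. Shift the first equation of (5.3) by $\sigma$. Then the same symmetric operator acts on $p(y+\sigma)$ and on $r(y)$. Hence
$$E_I\int r(y+\sigma)r(y)\,dy=-E_I\int p(y+\sigma)p(y)\,dy,$$
that is,
$$\int\cos(\sigma\xi)\,\varrho\,d\xi=0. \tag{5.5}$$

For all real $w$ one has $\cos w\ge\pi/4-w^2/\pi$. Indeed, the difference is even and vanishes at $\pi/2$, and its derivative $2w/\pi-\sin w$ is negative on $(0,\pi/2)$ and positive afterwards. So (5.4) and (5.5) give $\sigma^2E_R>\pi^2/4$. (This step is the Mandelstam–Tamm inequality [7].) It means $t>t_0(E_R)$, a contradiction. Thus (5.2) holds.

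We also need (5.2) for real $E$. Call a bounded $\psi$ *outgoing* for $E$ if:

- $\psi$ and its first two derivatives decay faster than any exponential as $y\to-\infty$;
- $\psi'+\kappa\psi=O(U)$ as $y\to+\infty$, for some $\kappa$ with $\kappa^2=-E$ and $\operatorname{Re}\kappa\ge0$.

If such a $\psi$ solves $(H_0-E)\psi=Uf$ with $\|f\|_U<\infty$, then for small $\zeta$ with $\operatorname{Re}\zeta>0$,
$$\big(H_0+(\kappa+\zeta)^2\big)(e^{-\zeta y}\psi)=Uf_\zeta,\qquad f_\zeta=e^{-\zeta y}\big(f+2\zeta U^{-1}(\psi'+\kappa\psi)\big). \tag{5.6}$$
As $\zeta\to0$, we have $f_\zeta\to f$ and $e^{-\zeta y}\psi\to\psi$ in $\|\cdot\|_U$. Choosing $\zeta$ with $(\kappa+\zeta)^2$ nonreal, we see that (5.2) holds for outgoing $\psi$ and every $E\in\mathbb C$.

### 5.2 Stability below the threshold

*The limiting problem.* Let $0\le d<d_*$ and $|\Lambda|\le2d$. We claim that (5.1) has no nonzero solution with $\varphi_1,\varphi_2$ outgoing. Otherwise, (5.2) applied to both equations would give
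$$t_0\big(d(1+\varsigma)\big)\,t_0\big(d(1-\varsigma)\big)\le1\quad\text{for some }\varsigma\in[0,2].$$
This product is strictly decreasing in $d$. So it suffices to show that it is at least 1 at $d=d_*$. There $t_0(d_*u)=2\tanh(\sigma_*/\sqrt u)$ for $u>0$, where $\sigma_*=\frac12\ln3$. Concavity of $\tanh$ gives $t_0(d_*u)\ge u^{-1/2}$ for $u\ge1$. We distinguish three cases.

- If $1\le\varsigma\le2$, the product is at least $2/\sqrt3>1$.
- If $3/4\le\varsigma\le1$, it is at least $2\tanh(2\sigma_*)/\sqrt2=8/(5\sqrt2)>1$.
- If $\varsigma\le3/4$, it is at least $t_0(d_*)^2=1$, because $\ln t_0(d_*u)$ is convex for $u\ge1/4$.

To check the convexity, put $w=\sigma_*/\sqrt u\le\ln3$. The derivative in $u$ is $-w^3/(\sigma_*^2\sinh2w)$. The function $w^3/\sinh 2w$ increases on this range, since $2w\coth2w\le\frac{41}{20}\ln3<3$. The claim follows.

*Passage to the limit.* Suppose the first part of (iii) fails along a sequence $h\to0$. By (4.3), we may assume that $d$ and $\Lambda$ converge, with limits satisfying $0\le d<d_*$ and $|\Lambda|\le2d$. Take $Z$ even or odd, normalized by $\max|Z|=1$, and consider $x\ge0$. We must show that $Z$ has a nonzero outgoing limit.

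The identity
$$4h^2\operatorname{Re}(KZ\cdot\overline{SZ})_j=4|Z_j|^2-|Z_{j+1}+Z_{j-1}|^2$$
and (3.6) show that $|Z_j|$ is a convex sequence wherever $\mathcal A+\mathcal A^*\ge0$. By (3.4) and (3.5), this holds for $y\le-y_1$ if $y_1$ is a large constant. Since $|Z|$ is even, its maximum over the soliton's core is attained at the edge $y=-y_1+O(h)$.

Let $L=\infty$. For $y\ge0$, write (3.6) as
$$KZ+\varepsilon^{-2}\mathcal A(1-C\mathcal A)^{-1}Z=0 .$$
At $V=0$ the matrix here is a combination of $I$ and $J$, and it tends to $-d+\Lambda J$. Also, $V/\varepsilon^2\le Me^{-y}$ by (A.2). Hence each $\varphi=\varphi_i$ satisfies
$$(K-E^h)\varphi=F,\qquad E^h\to E_i,\qquad |F|\le Me^{-y}.$$
Choose bounded $\kappa^h$ with $\operatorname{Re}\kappa^h\ge0$ and $2\cosh(h\kappa^h)=2-h^2E^h$. Factoring the difference operator, and using that $\varphi$ decays, we get
$$\frac{\varphi_{j+1}-e^{-h\kappa^h}\varphi_j}{h}=h\sum_{l>j}e^{-(l-j)h\kappa^h}F_l . \tag{5.7}$$
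Summing (5.7) shows that, for $y\ge y_1$, $|Z|$ exceeds its value at the first grid point of that region by at most $Me^{-y_1}$. So for large $y_1$ we have $|Z|\ge1/2$ at some point with $|y|\le y_1+h$.

On bounded intervals of $y$ the second differences of $Z$ are bounded. By the Arzelà–Ascoli theorem, a subsequence converges to a nonzero bounded solution of (5.1). It satisfies $(|Z|^2)''\ge2(U-M)|Z|^2$, so it decays faster than any exponential as $y\to-\infty$, and so do its derivatives. The limit of (5.7) is
$$\varphi_i'+\kappa_i\varphi_i=-\int_y^\infty e^{-\kappa_i(y'-y)}\,U(2\varphi_i+\varphi_{3-i})\,dy'=O(U).$$
The solution is therefore outgoing, which contradicts the claim.

On periodic grids, failure of $\Gamma=o(h^2)$ lets us assume $\operatorname{Re}\Lambda>0$ in the limit. Then $E_{1,2}$ are nonreal. If the maximum of $|Z|$ escaped to $y=+\infty$, recentering there would give a nonzero bounded solution of $-\varphi_i''=E_i\varphi_i$, which is impossible. So we again obtain a nonzero bounded solution of (5.1). It is outgoing, because $\varphi_i'+\kappa_i\varphi_i$ is a bounded solution of $w'-\kappa_iw=O(U)$ with $\operatorname{Re}\kappa_i>0$. This proves the first part of (iii).

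### 5.3 Instability above the threshold

Let $d>d_*$. Put $\sigma=\pi/(2\sqrt d)$ and $t=2\tanh\sigma$, so that $t<1$. Let $r$ be the real solution of $-r''+(2-t)Ur=dr$ that decays as $y\to-\infty$. It is a multiple of the Macdonald function $K_{i\sqrt d}(\sqrt{2-t}\,e^{-y})$. We normalize it so that
$$r=\cos(\sqrt d\,y+\theta)+O(U)\quad\text{as }y\to+\infty;$$
this expansion may be differentiated.

The translate $p(y)=r(y-\sigma)$ solves the same equation with $2+t$ in place of $2-t$. It behaves like $\sin(\sqrt d\,y+\theta)$. So $\psi=p+ir$ is outgoing with $\kappa=i\sqrt d$, and $(H_0-d)\psi=-tU\bar\psi$.

For small $\Lambda>0$, choose the small $\zeta$ with $(\kappa+\zeta)^2=-d+i\Lambda$. It has $\operatorname{Re}\zeta>0$. Let $f$ and $g$ be the sum and the difference of the real and imaginary parts of $e^{-\zeta y}\psi$. By (5.6),
$$(H_0-d)f+(tU+\Lambda)g=U\rho_1,\qquad (H_0-d)g+(tU-\Lambda)f=U\rho_2,$$
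where $\|\rho_i\|_U\to0$ as $\Lambda\to0$. The symmetry of $H_0$ gives
$$\Lambda\int(f^2+g^2)=t\int U(f^2-g^2)+o(1).$$
The first equation and the Cauchy–Schwarz inequality give
$$\frac{((H_0-d)f)^2}{U+\Lambda}\le U(tg-\rho_1)^2+\Lambda g^2 .$$
Therefore
$$\int\Big[\frac{((H_0-d)f)^2}{U+\Lambda}+(\Lambda-U)f^2\Big]dy\le-(1-t)\int U(f^2+tg^2)\,dy+o(1). \tag{5.8}$$

The right-hand side has a negative limit. Fix $\Lambda>0$ for which it is negative, and cut $f$ off to compact support while keeping the left-hand side negative. That side is the limit of $\varepsilon^{-2}\mathcal Q_{\varepsilon^2\Lambda}[f]$ along any sequence with $h\to0$ and $\delta/\varepsilon^2\to d$. By Sec. 4.2, such a sequence eventually has a real eigenvalue $\lambda>\varepsilon^2\Lambda$.

Sequences with $\delta/\varepsilon^2\to\infty$ are covered by (4.8). Every sequence with $\delta/\varepsilon^2\ge d_2$ has a subsequence of one of these two kinds. This proves the second part of (iii).

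## 6. Numerical instability of soliton in generalized NLS

Consider $iu_t+\Delta u+G(x,|u|^2)u=0$ in $n$ dimensions. We use the fd-SSM on $h\mathbb Z^n$ with the standard $(2n+1)$-point Laplacian and fixed $C$. We assume the following.

- The real functions $G$ and $G'=\partial G/\partial|u|^2$ are bounded and uniformly continuous for bounded $|u|$, and $G'$ does not change sign.
- The scheme has standing waves $e^{i\omega t-i\alpha}\phi$, with $\phi$ real and decaying and $\alpha=\frac\tau2(G(x,\phi^2)-\omega)$.
- As $h\to0$, $\phi$ converges uniformly to a continuous function $\Phi$ that vanishes at infinity.

Define
$$V_0=\Phi^2G'(x,\Phi^2),\qquad a_0=\frac1{nC}-\omega+G(x,\Phi^2)+V_0,$$
$$\Gamma_0=\sup_x\sqrt{\big(V_0^2-(a_0)_+^2\big)_+}\,, \tag{6.1}$$
where the subscript $+$ denotes the positive part.

**(vi) Limiting growth rate.** Consider the exponents $\lambda$ of the multipliers $-e^{\lambda\tau}$. As $h\to0$, all their finite limit points with positive real part lie in $(0,\Gamma_0]$. If $\Gamma_0>0$, there are real exponents that converge to $\Gamma_0$.

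The derivation of (3.6) is unchanged, with $b=\tau\phi^2G'$ and with $nC$ in place of $C$. The entries $a,v,\mu$ of $\mathcal A$ converge uniformly to $a_0,V_0,\lambda$.

For the first assertion, normalize $\max|Z|=1$ and move a point of maximum to the index $j=0$. A subsequence converges pointwise to a nonzero bounded solution of (3.6) on $\mathbb Z^n$ with constant coefficients. The Fourier symbol of that system must be singular somewhere. Otherwise the system would have an inverse with a summable kernel. At a singular point the symbol $\hat S$ of $S$ is nonzero, and
$$\lambda^2=V_0^2-(a_0+\varsigma)^2,\qquad \varsigma=\frac{1-\hat S}{nC\hat S}\ge0 .$$
Here $(a_0,V_0)$ is a limit of values of these functions. So $\lambda$ is real and $\lambda\le\Gamma_0$.

For the second assertion we may assume $V_0\ge0$, since $(f,g)\mapsto(g,-f)$ reverses the sign of $v$ in (4.5). Given $0<\lambda<\Gamma_0$, choose a point $x$ and a number $\varsigma\ge0$ with $V_0^2-(a_0+\varsigma)^2>\lambda^2$. Choose a wave vector $\xi$ that gives this $\varsigma$. Take $f_j=\chi(x_j)e^{i\xi\cdot j}$, where $\chi$ is a smooth bump supported near $x$. Then
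$$\mathcal Q_\lambda[f]\to\hat S(\xi)^2\int\frac{(a_0+\varsigma)^2+\lambda^2-V_0^2}{V_0+\lambda}\,\chi^2\,dx<0 .$$
The criterion of Sec. 4.2, with $1+\sup V_0$ in place of 3, gives a bounded real exponent above $\lambda$. This proves (vi).

For $n=1$, the condition $\Gamma_0>0$ reproduces the threshold estimates of [2, Secs. 5.1, 5.2].

Formula (6.1) also shows why a wide external potential weakens the NI, as in the "sluggish" NI of [2, Sec. 5.3]. Let $G=\Pi(x)+\gamma|u|^2$ with $\gamma>0$, $\Pi\asymp e^{-2|x|}$, $\Phi\asymp e^{-\sqrt\omega|x|}$ and $\omega>1$. Put $\delta=\omega-1/C$. Only points with $\Pi<\delta$ contribute to (6.1). At points with $\Pi=\delta/2$ one has $a_0<0$ for small $\delta$. Hence $\Gamma_0\asymp\delta^{\sqrt\omega}$ as $\delta\downarrow0$, whereas $\Gamma_0=\delta/\sqrt3$ for the pure NLS.

## 7. Conclusions

### 7.1 Summary of results

We have found the threshold (2.4), the growth rate (2.5) and the dominant mode (2.7) of the NI of a standing soliton. No WKB connection formulas are needed. The upper bounds come from the identity (4.4) and the estimate (5.2), and the lower bounds from the form (4.6).

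The threshold has a simple meaning. In the soliton's tail, the two components of the error are reflected by the potentials $3V$ and $V$, which are translates of each other by $\frac12\ln3$. The NI begins when this distance equals a quarter of the wavelength of the error's envelope. The critical phase $\pi/2$ resembles the Klaus–Shaw threshold for Zakharov–Shabat eigenvalues [8].

Statement (iii) also answers the question in [2, Sec. 8.2.1] about the cascade of instability windows below $C_{\rm cr}$. On the infinite grid there are no such windows outside an interval of width $o(h^2)$ around $C_{\rm cr}$.

### 7.2 Open problems

Our results are spectral. Long-time nonlinear stability for $h^2\ll\tau<h$ remains open. The simulations in [2, Sec. 7] indicate that perturbations of finite size lower the threshold. We have not decided whether the second type of multiplier in (i) occurs, and we have not treated moving or oscillating pulses.

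## Appendix A: Discrete soliton

Substituting (2.1) into (1.2) gives $k(c\phi)=s\phi$. For $|\phi|\le2$, the map $\phi\mapsto q=c\phi$ is $O(\tau^2)$-close to the identity. So the equation becomes
$$Kq=\mathcal F(q),\qquad \mathcal F(q)=2s\phi/\tau=2q^3-q+O(\tau^2). \tag{A.1}$$
The function $\mathcal F$ is odd, and the error estimate holds with all derivatives. Since $dq/d\phi=c_1$ and $d(s\phi)/d\phi=s_1$, we have $\mathcal F'=2s_1/(\tau c_1)$.

The operator $-\partial_x^2+1-6\operatorname{sech}^2x$ has spectrum $\{-3,0\}\cup[1,\infty)$. Its two eigenvalues are simple, with an even and an odd eigenfunction respectively. Consider $K$ plus any even potential that is uniformly $o(1)$-close to $1-6\operatorname{sech}^2x$. By the min–max principle and linear interpolation, its spectrum below $1/2$ consists of an even eigenvalue $-3+o(1)$ and an odd eigenvalue $o(1)$. In particular, it is uniformly invertible on even functions.

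The function $\operatorname{sech}x$, periodized if $L<\infty$, satisfies (A.1) with a residual of norm $O(h^2+e^{-L/2})=O(h^2)$. We apply the contraction principle to even functions in the norm $\|f\|+\|Kf\|$, which controls the maximum norm. This gives a locally unique solution satisfying (2.2).

For $|x|\ge2$ we have $-\mathcal F(q)/q\ge3/4$. The maximum principle then gives $q>0$ and, for $L=\infty$,
$$q(x')\le q(x)\,e^{-(x'-x)/2},\qquad x'\ge x\ge2. \tag{A.2}$$

We will need three properties of the operators
$$\mathcal L_-=K-\frac{2s}{\tau c},\qquad \mathcal L_+=K-\frac{2s_1}{\tau c_1}.$$

(a) $\mathcal L_-\ge0$, because $\mathcal L_-q=0$ and $q>0$.

(b) Let $\tilde\phi$ be real and even, with $\|\tilde\phi-\operatorname{sech}\|\to0$. Then $\langle\mathcal L_+f,f\rangle\ge\|f\|^2/M$ for all even $f\perp\tilde\phi$.

This is the Vakhitov–Kolokolov argument [9]. The continuous operator maps $-\frac12(x\operatorname{sech}x)'$ to $\operatorname{sech}x$. Hence, on even functions, $\langle\mathcal L_+^{-1}\tilde\phi,\tilde\phi\rangle\to-1/2$. For a small fixed $\kappa>0$, the form of $\mathcal L_+-\kappa$ is therefore negative on $(\mathcal L_+-\kappa)^{-1}\tilde\phi$. The function $f$ is orthogonal to this vector with respect to that form. The form has only one negative even direction, so it is nonnegative on $f$.

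(c) The small odd eigenvalue $E_{\rm odd}$ of $\mathcal L_+$ is $O(h^m)$ for every $m$.

We use band-limited interpolation, as in [10]. Iterating (A.1) bounds $q$ in every discrete Sobolev norm, uniformly in $h$. So its band-limited interpolant $Q$ is bounded in every $H^m$. Let $K$ act on $Q$ as a difference operator. Then $KQ-\mathcal F(Q)$ is bounded in every $H^m$ and vanishes on the grid. By the error formula for polynomial interpolation, its derivative has grid norm $O(h^m)$ for every $m$. On the grid this derivative is $\mathcal L_+Q'$. Since $Q'$ is odd and $\|Q'\|\ge1/M$, (c) follows.

## Appendix B: Location of unstable multipliers

Here we prove (i). Let $(p,r)$ solve (3.1) with $\operatorname{Re}\eta>0$ and $\|(p,r)\|=1$. Its even and odd parts solve (3.1) separately, so we may assume it is even or odd. From (3.2) and $cc_1+ss_1=1$,
$$\tfrac\tau2\mathcal L_-X_1=-p/c,\qquad \tfrac\tau2\mathcal L_+X_2=-r/c_1. \tag{B.1}$$
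It follows that
$$\tfrac\tau2\langle X_1,\mathcal L_-X_1\rangle=\eta\langle r,p\rangle-\langle\tfrac{s_1}cp,p\rangle,\qquad \tfrac\tau2\langle X_2,\mathcal L_+X_2\rangle=-\eta\langle p,r\rangle-\langle\tfrac s{c_1}r,r\rangle .$$
So $\eta\langle r,p\rangle$ and $\eta\langle p,r\rangle$ are both real. As $\operatorname{Re}\eta\ne0$, the number $\langle r,p\rangle$ is real, and the terms with $\eta$ cancel in the sum. With $\mathcal L=\operatorname{diag}(\mathcal L_-,\mathcal L_+)$ we obtain
$$\langle\mathcal LX,X\rangle\le M,\qquad \|\mathcal LX\|\ge1/\tau. \tag{B.2}$$

Next, $\mathcal L_-q=0$ and (B.1) give $\langle p,\phi\rangle=0$. By (3.2) and (B.1), $X_2$ is then orthogonal to
$$\tilde\phi=\phi/c_1+\tfrac\tau2\mathcal L_+(s\phi)=\phi+O(\tau^2).$$
Let $\mathcal I=\langle|\mathcal L|X,X\rangle$. For an even mode, (a), (b) and (B.2) give $\mathcal I\le M$. For an odd mode, (a) and (B.2) give $\mathcal I\le M+2|E_{\rm odd}|\|X\|^2$. There are thus two cases.

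*Case $\mathcal I\le2M$.* The Cauchy–Schwarz inequality gives $\|\mathcal LX\|^3\le\mathcal I\,\|\mathcal L^2X\|$. By (B.1) and the bound $\tau^2\|K\|\le4C_0$,
$$\mathcal L^2X=-\tfrac2\tau\big(K(p,r)+O(1)\big).$$
Hence $\|K(p,r)\|\ge\tau^{-2}/M$. In (3.1) the left-hand sides are $O(1)$. The right-hand sides are $\frac12\eta\tau(Kr+O(1))$ and $-\frac12\eta\tau(Kp+O(1))$. Therefore $|\eta|\le M\tau$, which means $z=-e^{\lambda\tau}$ with $|\lambda|\le M$.

*Case of an odd mode with $\mathcal I\le4|E_{\rm odd}|\|X\|^2$.* By (3.2), $\|X\|\le M(|\eta|+\tau)$. So
$$\tau^{-2}\le\|\mathcal LX\|^2\le Mh^{-2}\mathcal I\le Mh^{-2}|E_{\rm odd}|\,(|\eta|+\tau)^2 .$$
By (c), $|\eta|^{-1}=O(\tau h^m)$ for every $m$. Since $z-1=2/(\eta-1)$, this completes the proof of (i).

## References

1. J.A.C. Weideman and B.M. Herbst, Split-step methods for the solution of the nonlinear Schrödinger equation, SIAM J. Numer. Anal. **23**, 485–507 (1986).
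2. T.I. Lakoba, Instability of the finite-difference split-step method on the background of localized solutions of the generalized nonlinear Schrödinger equation, arXiv:1410.3513 (2014).
3. T.I. Lakoba, Instability of the finite-difference split-step method applied to the (generalized) nonlinear Schrödinger equation, Parts I–III, Numer. Methods Partial Differential Equations **32** (2016) and **33** (2017).
4. D. Bambusi, E. Faou, and B. Grébert, Existence and stability of solitons for fully discrete approximations of the nonlinear Schrödinger equation, Numer. Math. **123**, 461–492 (2013).
5. E. Faou, G. Maierhofer, and K. Schratz, Fully discrete backward error analysis for the midpoint rule applied to the nonlinear Schrödinger equation, arXiv:2505.03271 (2025).
6. J. Dolbeault, M.J. Esteban, and É. Séré, On the eigenvalues of operators with gaps. Application to Dirac operators, J. Funct. Anal. **174**, 208–226 (2000).
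7. L. Mandelstam and I. Tamm, The uncertainty relation between energy and time in non-relativistic quantum mechanics, J. Phys. (USSR) **9**, 249–254 (1945).
8. M. Klaus and J.K. Shaw, On the eigenvalues of Zakharov–Shabat systems, SIAM J. Math. Anal. **34**, 759–773 (2003).
9. N.G. Vakhitov and A.A. Kolokolov, Stationary solutions of the wave equation in a medium with nonlinearity saturation, Radiophys. Quantum Electron. **16**, 783–789 (1973).
10. J. Bernier and E. Faou, Existence and stability of traveling waves for discrete nonlinear Schrödinger equations over long times, arXiv:1805.03578 (2018).
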